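\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Perfectoid pure pairs are log canonical]{A short proof that perfectoid pure pairs\\ are log canonical}
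\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cai, Fayolle, Ma, Schwede, Smirnov, Tucker and Waldron that a perfectoid pure pair $(R,\Delta)$ with $K_R+\Delta$ $\Q$-Cartier is log canonical (semi-log canonical if $R$ is only demi-normal). We show that perfectoid purity forces a Brian\c{c}on--Skoda containment in the canonical module, and that this containment fails for every pair that is not log canonical. The argument is the same in positive and in mixed characteristic. It uses no big Cohen--Macaulay algebras, test ideals or perfectoidization.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hara and Watanabe showed that in characteristic $p>0$, an $F$-pure pair $(R,\Delta)$ with $K_R+\Delta$ $\Q$-Cartier is log canonical \cite{HW}. In mixed characteristic the role of $F$-purity is played by perfectoid purity, introduced in \cite{BMP}. There the same implication was obtained when $\Delta=0$ and the index of $K_R$ is prime to $p$ \cite[Corollary~5.11]{BMP}.

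Recently Cai, Fayolle, Ma, Schwede, Smirnov, Tucker and Waldron defined perfectoid purity for pairs and removed both restrictions \cite{CFM}. In this paper we give a simpler proof of their theorem, in the same generality.

\subsection{Main results}
Fix a prime $p$. Perfectoid pure pairs are recalled in Definition~\ref{def:pure}.

\begin{theoremA}[{\cite[Theorem~A]{CFM}}]
Suppose that $R$ is an excellent normal ring which has a dualizing complex and whose Jacobson radical contains $p$. Suppose that $\Delta\geq0$ is a $\Q$-divisor with $K_R+\Delta$ $\Q$-Cartier, and that $(R,\Delta)$ is perfectoid pure. Then $(R,\Delta)$ is log canonical.
\end{theoremA}

We also recover the semi-log canonical version from \cite[\S5]{CFM}, see Corollary~\ref{cor:slc}. Theorem~A follows at once from two statements of Brian\c{c}on--Skoda type. The first involves no birational geometry.

\begin{theoremB}[Theorem~\ref{thm:BS}]
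Let $(R,\Delta)$ be perfectoid pure, let $D$ be a divisor, and let $n\geq1$ be such that $n(D+\Delta)$ is Cartier. If $I\subseteq R$ is generated by $d\geq1$ elements and $s\in R(D)$, then
\begin{equation}\label{eq:BS}
s^n\in I^{nd+1}\,R\bigl(n(D+\Delta)\bigr)\quad\Longrightarrow\quad s\in I\,R(D).
\end{equation}
\end{theoremB}

The second involves no perfectoid rings, and no prime $p$.

\begin{theoremC}[Theorem~\ref{thm:converse}]
Let $R$ be an excellent normal ring with a dualizing complex, and let $\Delta\geq0$ with $K_R+\Delta$ $\Q$-Cartier. If $(R,\Delta)$ is not log canonical, then \eqref{eq:BS} fails for $D=K_R$ and some $n$, $d$, $I$ and $s$.
\end{theoremC}

For example, on the cone $x^4+y^4+z^4=0$ with $K_R=\Delta=0$, one can take $I=(x,y)$, $s=z^3$ and $n=4$.

\subsection{On the proof}
The proof in \cite[\S5]{CFM} reduces to complete local rings and then separates two cases. In characteristic $p$ it invokes the $\Gamma$-construction and the theorem of Hara--Watanabe. In mixed characteristic it works with a limiting module $M_B({<}\Delta)$ and a particular perfectoidization, which must first be shown to be torsion free. Almost purity is then used to compare this ring with perfectoid big Cohen--Macaulay $R^+$-algebras. The conclusion comes from the containment of BCM test ideals in multiplier ideals \cite[Theorem~6.21]{MS}.

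None of these steps is needed here. Our inputs are Grothendieck duality and the three general properties of perfectoid rings in Theorem~\ref{thm:facts}, which \cite{CFM} uses as well. Perfectoid purity enters only through its definition, for a single value of $\varepsilon$.

Several of the ideas come from earlier work. Lemma~\ref{lem:division}, and the device of using its uniqueness statement to divide by a fractional power of an equation over a big open set, are taken from \cite[\S\S2.1, 4.1 and 5]{CFM}; we include a proof. Proposition~\ref{prop:BS} also follows from the Brian\c{c}on--Skoda theorem for perfectoid rings of Ma, McDonald, R.G. and Schwede \cite[Corollary~3.20]{MMRS}. Their Corollary~B, for ideals in perfectoid pure rings, is the closest precedent for Theorem~B. We prove Proposition~\ref{prop:BS} directly. The proof runs the pigeonhole argument of Hochster--Huneke \cite[Theorem~5.4]{HH} in a perfectoid Rees algebra, similar to those of Gabber--Ramero \cite[\S16.6]{GR}. Finally, the proof of Theorem~C reverses the \v{C}ech computation of Lipman--Teissier \cite{LT}, in the spirit of the proofs of pseudo-rationality by Smith \cite{Smi} and Schoutens \cite{Sch}.

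\section{Preliminaries}

An open subset of a Noetherian scheme is \emph{big} if it contains all points of codimension at most one. For an $R$-module $N$ and an open set $U\subseteq\Spec R$, we abbreviate $\Gamma(U,\widetilde N)$ to $\Gamma(U,N)$.

\subsection{Perfectoid rings}
Perfectoid rings are understood in the sense of \cite[Definition~3.5]{BMS}. In particular they are $p$-adically complete, and they may have characteristic $p$. We need only the following facts about them.

\begin{theorem}\label{thm:facts}
Let $B$ be a perfectoid ring.
\begin{enumerate}[\upshape(a)]
\item $B$ is seminormal. That is, $B$ is reduced, and whenever $a^3=b^2$ in $B$ there is $c\in B$ with $a=c^2$ and $b=c^3$ \cite[Lemma~4.28]{BMP} (cf.\ \cite[Theorem~3.7.4]{KL}).
\item The $p$-adic completion of $B[T_1^{1/p^\infty},\dots,T_d^{1/p^\infty}]$ is perfectoid. So is the $p$-adic completion of $B_1\otimes_BB_2$, for any perfectoid $B$-algebras $B_1$ and $B_2$ \cite[Proposition~2.1.11]{CS}.
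\item There is a perfectoid $B$-algebra $B'$ which is absolutely integrally closed (every monic polynomial has a root) and such that $B/p^N\to B'/p^N$ is faithfully flat for all $N$. This is Andr\'e's flatness lemma \cite{And}, in the form \cite[Theorem~7.14]{BS}.
\end{enumerate}
\end{theorem}

\begin{lemma}[{cf.\ \cite[\S2.1]{CFM}}]\label{lem:division}
Let $C$ be a localization of a perfectoid ring. Suppose that $g,z\in C$ satisfy $g^m\in z^nC$ for some integers $0<m<n$. Then $g=zc$ for a unique $c\in\sqrt{zC}$.
\end{lemma}

\begin{proof}
Clearing denominators in Theorem~\ref{thm:facts}(a) shows that $C$ is seminormal. Embed $C$ in the product of the residue fields of all its primes, and note that $g$ vanishes wherever $z$ does. The only candidate for $c$ is the element of the product which equals $g/z$ where $z\neq0$, and equals $0$ elsewhere. It satisfies $zc=g$ and $c^m\in z^{n-m}C\subseteq zC$, so it remains to show that $c\in C$.

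If $k\geq m^2$, write $k=mj+i$ with $0\leq i<m\leq j$. Then $c^k\in z^jc^iC\subseteq C$. If $c^{2k}$ and $c^{3k}$ lie in $C$, then so does $c^k$, by seminormality. Descending induction on $k$ gives $c\in C$.
\end{proof}

\subsection{Divisors and perfectoid pure pairs}\label{subsec:pairs}
Let $R$ be an excellent ring which is normal or, more generally, demi-normal (reduced, $S_2$, and at worst nodal in codimension one). All divisors and $\Q$-divisors on $R$ are \emph{Mumford}, meaning that $R$ is regular at the generic points of their components. This is no restriction when $R$ is normal. A divisor $D$ is Cartier on a big open set. It defines a fractional ideal $R(D)$, and $R(D)=\Gamma(U,R(D))$ for every big open set $U$.

Let $S$ be a finite flat $R$-algebra. An \emph{effective Weil generalized divisor} $\Delta_S$ on $S$ is given by an $S_2$ ideal of $S$ which is invertible on a big open set. The dual of this ideal is written $S(\Delta_S)$, and it contains $S$.

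\begin{definition}[{\cite[\S4.1]{CFM}}]\label{def:pure}
Assume that $p$ lies in the Jacobson radical of $R$, and let $\Delta\geq0$ be a $\Q$-divisor. The pair $(R,\Delta)$ is \emph{perfectoid pure} if for each rational $0<\varepsilon<1$ one can find
\begin{enumerate}[(i)]
\item a finite flat $R$-algebra $S$, an effective Weil generalized divisor $\Delta_S$ on $S$, and an integer $r>0$, such that $r(1-\varepsilon)\Delta$ is integral and pulls back to $r\Delta_S$;
\item a perfectoid $S$-algebra $B$ such that the map $R\to M:=B\otimes_SS(\Delta_S)$, $1\mapsto1\otimes1$, is pure.
\end{enumerate}
\end{definition}

The integer $r$ may be replaced by any multiple. Since finite flat maps are closed and preserve heights, $\Delta_S$ is Cartier over a big open subset of $\Spec R$. We will only use $\Delta_S$ over such a set.

\subsection{Pure maps}
The next lemma is standard; compare \cite[\S2.3]{CFM}.

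\begin{lemma}\label{lem:pure}
Let $R$ be a Noetherian ring and $R\to M$ a pure map of $R$-modules.
\begin{enumerate}[\upshape(a)]
\item Suppose that $p$ lies in the Jacobson radical of $R$, that $M$ is a module over an $R$-algebra $B$, and that $B\to B'$ is faithfully flat modulo every $p^N$. Then $R\to M\otimes_BB'$ is pure.
\item Let $U\subseteq\Spec R$ be open, let $L$ be an $R$-module with $L=\Gamma(U,L)$, and let $I$ be an ideal. If $s\in L$ maps into $I\cdot\Gamma(U,L\otimes_RM)$, then $s\in IL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Q$ be a finitely generated $R$-module. Both maps
\[
Q/p^NQ\longrightarrow (Q/p^NQ)\otimes_RM\longrightarrow (Q/p^NQ)\otimes_RM\otimes_BB'
\]
are injective. So the kernel of $Q\to Q\otimes_RM\otimes_BB'$ lies in $\bigcap_Np^NQ=0$.

(b) The functor $\Gamma(U,L\otimes_R-)$ commutes with filtered colimits. Hence we may replace $M$ by a finitely generated submodule containing the image of $R$. The pure map $R\to M$ then splits, and applying a retraction gives $s\in I\cdot\Gamma(U,L)=IL$.
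\end{proof}

\section{Brian\c{c}on--Skoda for perfectoid pure pairs}

We prove Theorem~B by applying Lemma~\ref{lem:division} twice. The first application takes place in a Rees algebra, and shows that a suitable root $z$ of an element of $I^{nd+1}$ lies in $IB$. The second shows that $z$ divides $s$ over a big open set.

\begin{proposition}[{cf.\ \cite[Corollary~3.20]{MMRS}}]\label{prop:BS}
Let $B$ be an absolutely integrally closed perfectoid ring, and let $I=(x_1,\dots,x_d)\subseteq B$ with $d\geq1$. If $z\in B$ and $z^m\in I^{md+1}$ for some $m\geq1$, then $z\in I$.
\end{proposition}

\begin{proof}
Choose compatible $p$-power roots of the $x_i$, and set
\[
A=B\bigl[u^{1/p^\infty},T_1^{1/p^\infty},\dots,T_d^{1/p^\infty}\bigr]\Big/\bigl(x_i^{1/p^e}-u^{1/p^e}T_i^{1/p^e}\bigr)_{i,e}.
\]
This is the tensor product of $B[u^{1/p^\infty},T_1^{1/p^\infty},\dots,T_d^{1/p^\infty}]$ and $B$ over $B[X_1^{1/p^\infty},\dots,X_d^{1/p^\infty}]$, where $X_i^{1/p^e}$ maps to $(uT_i)^{1/p^e}$ and to $x_i^{1/p^e}$ respectively. By Theorem~\ref{thm:facts}(b), its $p$-adic completion $\widehat A$ is perfectoid. As $I\widehat A\subseteq u\widehat A$, we have $z^{md}\in(u^d)^{md+1}\widehat A$. Lemma~\ref{lem:division} gives $z\in u^d\widehat A$. Thus in $\widehat A$ we can write $z$ as a $p$-adically convergent sum
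\[
z=\sum_{\alpha\geq d,\ \beta}c_{\alpha,\beta}\,u^\alpha T^\beta,\qquad c_{\alpha,\beta}\in B,\quad c_{\alpha,\beta}\to0.
\]

Put $|\beta|=\beta_1+\dots+\beta_d$, and define a $B$-linear map $\varphi\colon A\to B$ by
\[
\varphi(u^\alpha T^\beta)=\begin{cases}x^\beta&\text{if }|\beta|=\alpha,\\0&\text{otherwise.}\end{cases}
\]
It is well defined, because multiplying a monomial by $x_i^{1/p^e}$ or by $u^{1/p^e}T_i^{1/p^e}$ has the same effect on its image. It is the identity on $B$ and extends continuously to $\widehat A$. Hence
\[
z=\varphi(z)=\sum_{|\beta|\geq d}c_{|\beta|,\beta}\,x^\beta .
\]
In each term some $\beta_i$ is at least $1$. Grouping the terms according to the first such $i$, and factoring $x_i$ out of the $i$-th group, shows that $z\in I$.
\end{proof}

\begin{theorem}\label{thm:BS}
Let $(R,\Delta)$ be a perfectoid pure pair as in Definition~\ref{def:pure}. Let $D$ be a divisor and $n\geq1$ an integer such that $n(D+\Delta)$ is Cartier, and let $I$ be an ideal generated by $d\geq1$ elements. If $s\in R(D)$ and $s^n\in I^{nd+1}R(n(D+\Delta))$, then $s\in I\,R(D)$.
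\end{theorem}

\begin{proof}
Put $a=d+1$ and $b=na+1$, so that $a(nd+1)=bd+1$. Fix a rational number $0<\varepsilon<1/b$, and take $S,\Delta_S,r,B,M$ as in Definition~\ref{def:pure}. By Theorem~\ref{thm:facts}(c) and Lemma~\ref{lem:pure}(a), we may assume that $B$ is absolutely integrally closed. We may also assume that $k=r(1-\varepsilon)/n$ is an integer. Since $na/b=1-1/b<1-\varepsilon$, we have
\begin{equation}\label{eq:slack}
ra<kb.
\end{equation}

It suffices to prove that $s\in I\,R(D)$ after localizing at a maximal ideal $\m$. Choose $f\in R(-n(D+\Delta))$ generating this module at $\m$. Then $h:=s^nf$ lies in $I^{nd+1}$. Choose $z\in B$ with $z^b=h^a$. Then $z^b\in I^{bd+1}B$, so Proposition~\ref{prop:BS} gives
\[
z\in IB.
\]

Now localize $R$, $S$, $B$ and $M$ at $\m$, so that $\Div(f)=n(D+\Delta)$. Let $U\subseteq\Spec R$ be a big open set over which $\Delta_S$ and all components of $D$ and $\Delta$ are Cartier, and let $U_B\subseteq\Spec B$ be its preimage. The $B$-module $R(D)\otimes_RM$ restricts to an invertible sheaf $\mathcal L$ on $U_B$. Let
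\[
\sigma\in\Gamma(U_B,\mathcal L)=\Gamma(U,R(D)\otimes_RM)
\]
be the image of $s$. We claim that $\sigma$ is divisible by $z$.

Work on a small principal open subset of $\Spec B$ inside $U_B$, lying over open sets on which $D$, $n\Delta$ and $\Delta_S$ have equations $t$, $w$ and $\tau$. There $\mathcal L$ has basis $t^{-1}\otimes\tau^{-1}$. The coordinate of $\sigma$ in this basis is $g=(st)\tau$, where $st$ is a regular function. Up to units we have $h=(st)^nw$ and $\tau^r=w^k$, and therefore
\[
g^r=(st)^{r-nk}\,h^k .
\]
As $r\geq nk$, it follows that $g^{ra}$ is a multiple of $h^{ka}=z^{kb}$. By \eqref{eq:slack} and Lemma~\ref{lem:division}, on this open set there is a unique section $\sigma'$ of $\sqrt{(z)}\cdot\mathcal L$ with $\sigma=z\sigma'$. By uniqueness these local sections glue, which proves the claim.

Since $z\in IB$, the claim gives $\sigma\in I\cdot\Gamma(U,R(D)\otimes_RM)$. Hence $s\in I\,R(D)$ by Lemma~\ref{lem:pure}(b).
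\end{proof}

\section{Comparison with log canonical singularities}

We now prove Theorem~C. A divisor of discrepancy less than $-1$ appears on a blowup covered by $d$ affine charts. Duality produces a nonzero \v{C}ech class for this cover, and the element $s$ will be its numerator.

\subsection{The normal case}
Let $R$ be an excellent normal ring with a dualizing complex, write $\omega=R(K_R)$, and suppose that $K_R+\Delta$ is $\Q$-Cartier. Let $\pi\colon Y\to\Spec R$ be proper and birational with $Y$ normal, and choose $K_Y$ to agree with $K_R$ where $\pi$ is an isomorphism. The \emph{discrepancy} of a prime divisor $E\subseteq Y$ is its coefficient in $K_Y-\pi^*(K_R+\Delta)$. It depends only on the valuation ring of $E$. The pair is \emph{log canonical} if all discrepancies are at least $-1$.

If $(R,\m)$ is local of dimension $d$ and $Z=\pi^{-1}(\m)$, then for every coherent sheaf $\mathcal F$ on $Y$ we have
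\begin{equation}\label{eq:duality}
H^d_Z(Y,\mathcal F)^\vee\cong\Hom_Y(\mathcal F,\cO_Y(K_Y))\otimes_R\widehat R,
\end{equation}
where $(-)^\vee$ is the Matlis dual and $\widehat R$ is the $\m$-adic completion. Indeed, let $\omega_R^\bullet$ be the normalized dualizing complex. Local duality and Grothendieck duality \cite[Chapters V and VII]{Har} identify the left side with $\Ext_Y^{-d}(\mathcal F,\pi^!\omega_R^\bullet)\otimes_R\widehat R$, and the lowest cohomology sheaf of $\pi^!\omega_R^\bullet$ is $\cO_Y(K_Y)$, in degree $-d$.

\begin{theorem}\label{thm:converse}
In this setting, suppose that $\Delta\geq0$ and that $(R,\Delta)$ is not log canonical. Then there are an ideal $I$ generated by $d\geq1$ elements and an element $s\in\omega\smallsetminus I\omega$ such that
\[
s^n\in I^{nd+1}R\bigl(n(K_R+\Delta)\bigr)
\]
for some $n\geq1$ with $n(K_R+\Delta)$ Cartier.
\end{theorem}

\begin{proof}
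Let $E$ be a divisor of discrepancy less than $-1$. It is enough to find $I$ and $s$ over the localization of $R$ at the center of $E$ that work for all sufficiently divisible $n$, since we may then fix $n$ and clear denominators. So assume that $(R,\m)$ is local with $E$ centered at $\m$, and put $d=\dim R$. Writing $n(K_R+\Delta)=\Div(f_n)$, we need $s^nf_n\in I^{nd+1}$.

If $d=1$, then $R$ is a discrete valuation ring and $\Delta$ has coefficient greater than $1$. In this case $I=\m$ and a generator $s$ of $\omega$ will do. Assume from now on that $d\geq2$.

\smallskip\noindent
\emph{Step 1: a model with $d$ charts.}
Let $V$ be the valuation ring of $E$ and $v$ its valuation. Then $V$ is a localization of $R[y_1/y_0,\dots,y_l/y_0]$ for some $y_i\in\m$. This remains true if we add generators of $\m^{v(y_0)}$ to the list, so we may assume that $J=(y_0,\dots,y_l)$ is $\m$-primary. Let $\pi\colon Y\to\Spec R$ be the normalized blowup of $J$, which is proper because $R$ is excellent. Write $J\cO_Y=\cO_Y(-F)$. Then $E$ is a component of $Z=\pi^{-1}(\m)=\operatorname{Supp}F$, and $\pi$ identifies $U=Y\smallsetminus Z$ with the punctured spectrum of $R$.

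The graded ring $\bigoplus_jJ^j/\m J^j$ has dimension $d$, so it has a system of $d$ homogeneous parameters of a common degree. Replacing $J$ by a power, we may take this degree to be $1$. Lift the parameters to $x_1,\dots,x_d\in J$. Then $Y$ is covered by the $d$ affine open sets
\[
Y_i=\{\text{points where $x_i$ generates }\cO_Y(-F)\},
\]
and $Y_i\cap U=\Spec R[1/x_i]$.

\smallskip\noindent
\emph{Step 2: a nonzero class.}
Define a divisor $G$ on $Y$ as follows. On $U$ it equals $K_Y$. Along each component of $Z$, its coefficient is the largest integer strictly less than the coefficient of $\pi^*(K_R+\Delta)$. We claim that the restriction map
\[
\rho\colon H^{d-1}(Y,\cO_Y(G))\longrightarrow H^{d-1}(U,\omega)=H^d_\m(\omega)
\]
is nonzero.

The divisor $G-K_Y$ is supported on $Z$. Its coefficient along $E$ is positive, because $E$ has discrepancy less than $-1$. Thus $\fb=H^0(Y,\cO_Y(K_Y-G))$ is an $\m$-primary ideal of $R=H^0(U,\cO_U)$. Now $H^d(Y,\cO_Y(G))=0$, as $Y$ is covered by $d$ affine open sets. If $\rho$ were zero, the long exact sequence of cohomology with supports would therefore give
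\[
H^d_\m(\omega)\cong H^d_Z(Y,\cO_Y(G)).
\]
By \eqref{eq:duality}, applied to $\Spec R$ and to $Y$, the Matlis duals of the two sides are $\widehat R$ and $\fb\otimes_R\widehat R$. So $\fb$ would be principal. This is impossible since $d\geq2$, and the claim follows.

\smallskip\noindent
\emph{Step 3: the numerator.}
Take a class with nonzero image in $H^d_\m(\omega)$, and represent it by a section of $\cO_Y(G)$ over $Y_1\cap\dots\cap Y_d$. This open set is the nonvanishing locus of the section $x_1\cdots x_d$ of $\cO_Y(-dF)$. The representative therefore has the form $s/(x_1\cdots x_d)^e$, with $e\geq1$ and $s\in H^0(Y,\cO_Y(G-edF))$. Replacing $x_i$ by $x_i^e$ and $F$ by $eF$, we may assume that $e=1$. Put $I=(x_1,\dots,x_d)$, so that $I\cO_Y=\cO_Y(-F)$. Restricting to $U$ shows that $s\in\omega$. Moreover $s\notin I\omega$, since otherwise the \v{C}ech class of $s/(x_1\cdots x_d)$ in $H^d_\m(\omega)$ would vanish.

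Set $\fa_j=R\cap H^0(Y,\cO_Y(-jF))$. Because $\pi$ is proper, $\bigoplus_jH^0(Y,I^j\cO_Y)$ is a finite module over $\bigoplus_jI^j$ \cite[3.3.2]{EGA}, and hence so is its submodule $\bigoplus_j\fa_j$. Thus there is an integer $c$ with $\fa_{j+c}\subseteq I^{j+1}$ for all $j\geq0$.

We have $s^nf_n\in R$, since $s\in\omega$ and $\Delta\geq0$. Along each of the finitely many components of $Z$, the coefficients satisfy
\[
\tfrac1n\Div_Y(s^nf_n)=\Div_Y(s)+\pi^*(K_R+\Delta)>\Div_Y(s)+G\geq dF.
\]
The left side does not depend on $n$. So for $n$ sufficiently divisible, $\Div_Y(s^nf_n)\geq(nd+c)F$. That is, $s^nf_n\in\fa_{nd+c}\subseteq I^{nd+1}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $(R,\Delta)$ were not log canonical, the ideal $I$ and the element $s$ of Theorem~\ref{thm:converse} would contradict Theorem~\ref{thm:BS} with $D=K_R$.
\end{proof}

\subsection{The demi-normal case}
Now let $R$ be excellent and demi-normal with a dualizing complex, and choose $K_R$ to be a Mumford divisor. Discrepancies are defined as before, using proper birational maps from normal schemes. They are the discrepancies of the normalization, with boundary the conductor plus the transform of $\Delta$. The pair is \emph{semi-log canonical} if they are all at least $-1$ \cite[Definition--Lemma~5.10]{Kol}.

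\begin{corollary}[{\cite[\S5]{CFM}}]\label{cor:slc}
Suppose that $R$ is an excellent demi-normal ring which has a dualizing complex and whose Jacobson radical contains $p$. Suppose that $\Delta\geq0$ is a Mumford $\Q$-divisor with $K_R+\Delta$ $\Q$-Cartier, and that $(R,\Delta)$ is perfectoid pure. Then $(R,\Delta)$ is semi-log canonical.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:BS} was proved for demi-normal rings. So it suffices to obtain the conclusion of Theorem~\ref{thm:converse} from a divisor $E$ of discrepancy less than $-1$. Localize at the center of $E$ as before, and put $d=\dim R$. A divisor lying over a node has discrepancy $-1$. Hence if $d=1$, then $R$ is a discrete valuation ring and we are done.

Let $d\geq2$. Let $R'$ be the normalization of $R$, with canonical module $\omega'=\Hom_R(R',\omega)\subseteq\omega$. The excellent $S_2$ local ring $R$ is equidimensional \cite[Tag~0FIW]{Sta}, so every maximal ideal of $R'$ has height $d$. The fraction field of $V$ is the residue field of a minimal prime of $R$, so Step~1 can still be carried out with $y_i,x_i\in\m$. The only change is that $U=Y\smallsetminus Z$ is now the complement of the closed points in $\Spec R'$, and $Y_i\cap U=\Spec R'[1/x_i]$. Define $G$ as in Step~2, and consider the $R'$-linear restriction map
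\[
\rho\colon H^{d-1}(Y,\cO_Y(G))\longrightarrow H^{d-1}(U,\omega')=H^d_\m(\omega').
\]
Step~2 applies to its localization at the center of $E$ on $\Spec R'$, so $\rho\neq0$.

By local duality, the Matlis dual of $H^d_\m(\omega')\to H^d_\m(\omega)$ is the completion of the inclusion
\[
R=\Hom_R(\omega,\omega)\longrightarrow\Hom_R(\omega',\omega)=R'.
\]
So $H^d_\m(\omega')\to H^d_\m(\omega)$ is the map $(R')^\vee\to R^\vee$ given by evaluation at $1$, whose kernel contains no nonzero $R'$-submodule. Therefore some class in $H^{d-1}(Y,\cO_Y(G))$ has nonzero image in $H^d_\m(\omega)$. Step~3, applied to this class, gives $s\in\omega'\subseteq\omega$ with $s\notin I\omega$ and $s^nf_n\in I^{nd+1}$. (Components of $Y$ on which $s$ vanishes identically impose no condition there.)
\end{proof}

\end{document}
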